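# The true dimension of monopole moduli spaces on asymptotically conic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kottke computed the virtual dimensions of the moduli spaces of SU(2) monopoles on an asymptotically conic 3-manifold. We show that, after a generic change of the metric in an arbitrarily small open set, the moduli spaces of nonzero charge are smooth manifolds of exactly these dimensions. We also extend the framed dimension formula to every compact semisimple group and every type of symmetry breaking. In that generality we prove generic smoothness at all monopoles with full holonomy.

## 1. Introduction

### 1.1 Previous results

Let $X$ be asymptotically conic with link $\Sigma=\bigsqcup_j\Sigma_j$, and write $b^i=b^i(\Sigma)$.

* Kottke [K] showed that framed and unframed SU(2) monopoles of total charge $\underline k$ have *virtual* dimensions $4\underline k-\frac12b^1$ and $4\underline k+\frac12b^1-b^0$. He did not prove that the obstruction spaces vanish, and he proposed an extension to higher rank.
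* Oliveira [O] constructed a smooth open subset of the SU(2) moduli space when $b^2(X)=0$ and the mass is large.
* Mendizabal [M] proved smoothness and computed the dimension for all simply connected compact groups and all symmetry breaking, on Euclidean $\mathbb R^3$.
* Floer [F] outlined an SU(2) theory for Euclidean ends. Braam [B] studied dimension and smoothness for SU(2) on conformally compact manifolds.

### 1.2 Setting

Let $(X,g_0)$ be a connected oriented Riemannian 3-manifold, identified outside a compact set with $(1,\infty)\times\Sigma$. Assume that, for some $\nu>0$,
$$|\nabla^j(g_0-dr^2-r^2g_\Sigma)|=O(r^{-\nu-j})\qquad(j\ge0).$$
Extend $r$ to a positive function on $X$. Fix a coordinate box $U$, as small as we like, with compact closure in its chart. Let $\mathcal P$ be the Baire space of smooth metrics equal to $g_0$ outside $U$, with the $C^\infty$ topology.

Let $G$ be a compact connected semisimple matrix group of rank $\ell$, and let $P\to X$ be a principal $G$-bundle. *Boundary data* consist of a connection $A_\infty$ on $P|_\Sigma$ and parallel sections $\mu,\kappa$ of $\operatorname{ad}P|_\Sigma$ with $F_{A_\infty}=\kappa\,\mathrm{vol}_\Sigma$.

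Then $[\mu,\kappa]=0$, so over $\Sigma_j$ the pair is conjugate to a pair $(\mu_j,\kappa_j)$ in a Cartan subalgebra. The *mass* is $\mu_j$ and the *charge* is $k_j=\operatorname{Area}(\Sigma_j)\kappa_j/2\pi$. We take roots to be real, so that $\operatorname{ad}\xi=i\alpha(\xi)$ on a root space. Put
$$n(\mu,k)=2\sum_j\Big(\sum_{\alpha(\mu_j)>0}\alpha(k_j)-\sum_{\alpha(\mu_j)=0,\ \alpha(k_j)>0}\alpha(k_j)\Big).$$
Let $E_0\subset\operatorname{ad}P|_\Sigma$ be the common centralizer of $\mu$ and $\kappa$. It is a flat bundle.

Choose a smooth pair $c_0=(A_0,\Phi_0)$ equal to $(A_\infty,\mu-\kappa/r)$ for large $r$, and put $\mathbb D=(\nabla_{A_0},\operatorname{ad}\Phi_0)$. Let $\delta=\frac12+\epsilon$ with $0<\epsilon<\epsilon_0$, where $\epsilon_0\le\min(1,\nu)$ is specified in §3. For $p=0,1,2$, let $W^p$ be the completion of $C_c^\infty$ in the norm
$$\|u\|_p=\sum_{j\le p}\|r^{\delta-p+j}\,\mathbb D^ju\|_{L^2}.$$
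This corresponds to Kottke's weight $-\frac12+\epsilon$. Put $\mathcal C=c_0+W^1$, and let $\mathcal G$ be the group of gauge transformations $s$ with $s-1\in W^2$. The *framed moduli space* is
$$\mathfrak M(g)=\{(A,\Phi)\in\mathcal C: F_A=*_gd_A\Phi\}/\mathcal G .$$
Its deformation complex is $W^2\xrightarrow{D_1}W^1\xrightarrow{D_2}W^0$, where
$$D_1\xi=-(d_A\xi,[\Phi,\xi]),\qquad D_2(a,\phi)=*d_Aa-d_A\phi+[\Phi,a].$$

If every $\mu_j$ is regular (*maximal symmetry breaking*), then $E_0$ is trivial of rank $\ell$, and we can let the boundary data vary as in [K, §2.1]. Let $H$ be the space of harmonic $E_0$-valued 1-forms on $\Sigma$. Put $\mathcal C_H=\mathcal C+\chi H$, where $\chi$ is a cutoff equal to $1$ near infinity. Let $\widehat{\mathcal G}$ be generated by $\mathcal G$ and the smooth gauge transformations that near infinity are harmonic maps from $\Sigma$ to the torus $T$ centralizing $\mu$. The *unframed moduli space* $\mathcal M(g)$ is the set of monopoles in $\mathcal C_H$ modulo $\widehat{\mathcal G}$.

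A *reduction* of a monopole is a parallel bundle of Lie subalgebras of $\operatorname{ad}P$ containing $\Phi$. The monopole is *full* if it has no proper reduction over $X$. For SU(2) this means that it is not locally abelian. Write $\mathfrak M^*$ and $\mathcal M^*$ for the sets of full monopoles. Manifolds below may be empty, and are empty if their stated dimension is negative.

### 1.3 Results

**Theorem A.** For every $g\in\mathcal P$, all boundary data and every monopole in $\mathcal C$, the deformation complex is Fredholm and $D_1$ is injective. The virtual dimension is
$$d=n(\mu,k)-\tfrac12\dim H^1(\Sigma;E_0).$$

**Theorem B.** Fix $G$ and boundary data. For a residual set of $g\in\mathcal P$:

1. $D_2$ is surjective at every full monopole in $\mathcal C$, and $\mathfrak M^*(g)$ is a smooth manifold of dimension $d$.
2. If the symmetry breaking is maximal, $\mathcal M^*(g)$ is a smooth manifold of dimension $n(\mu,k)+\ell(\frac12b^1-b^0)$.

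For SU(2), write $\mu_j=\operatorname{diag}(im_j,-im_j)$ and identify the charge $\operatorname{diag}(ik_j,-ik_j)$ with the integer $k_j$. If all $m_j>0$, then $n(\mu,k)=4\underline k$, where $\underline k=\sum k_j$.

**Theorem C.** Let $G=\mathrm{SU}(2)$, with all $m_j>0$ and some $k_j\ne0$. For a residual set of $g\in\mathcal P$ every monopole is full. The entire moduli spaces are then smooth manifolds, with
$$\dim\mathfrak M(g)=4\underline k-\tfrac12b^1,\qquad \dim\mathcal M(g)=4\underline k+\tfrac12b^1-b^0 .$$

One residual set serves for any countable family of boundary data, so for given masses all charges can be treated at once. The theorems do not assert that monopoles exist.

To my knowledge, Theorem A is new outside the cases in [K] and [M], and Theorems B and C are new. I make no priority claim in Floer's case of SU(2) with Euclidean ends.

**Genericity is necessary in Theorem C.** Take $X=\mathbb R\times S$ with the metric $dt^2+(1+t^2)g_S$. Let $A$ be pulled back from an abelian connection on $S$ with constant curvature $\kappa\,\mathrm{vol}_S$ and charge one, and let $\Phi=\kappa\arctan t$. This is a monopole of charge $(1,1)$. Its framed virtual dimension $8-2\operatorname{genus}(S)$ is negative when the genus exceeds four.

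### 1.4 Method

As in Freed and Uhlenbeck [FU], an obstruction that survives all variations of the metric satisfies a pointwise bilinear identity. To exclude it, we view the Bogomolny equation as an evolution equation controlled by the metric. For a generic metric, any differential identity satisfied by a solution is preserved by each control vector field separately (§4.3). The flows of these fields then force the obstruction to vanish (§4.4).

The first step is inspired by the universal input theorems of Sussmann [Su] and Sontag [So]. Bilinear degeneracies are excluded generically, in other problems, by Wendl [W] and by Greilhuber and Kepplinger [GK].

Besides standard elliptic theory and Aronszajn's unique continuation theorem, we use two facts from Lockhart–McOwen theory [LM].

* **(LM1)** The scalar Green operator $\mathsf G$ of $X$ is bounded from $r^{-\delta}L^2$ to $r^{2-\delta}L^2$ for $\frac12<\delta<\frac32$.
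* **(LM2)** Suppose a formally self-adjoint Dirac-type operator equals $\gamma(\partial_t+M)$ on the cylindrical ends of a manifold, with $M$ self-adjoint. Then it has index $-\frac12\dim\ker M$ as a map $e^{-\epsilon t}H^1\to e^{-\epsilon t}L^2$, provided $\epsilon>0$ is less than the modulus of every nonzero eigenvalue of $M$.

## 2. Function spaces and slices

We treat both moduli problems together, setting $H=0$ in the framed case. Kato's inequality and the Sobolev inequalities on dyadic annuli give
$$\|r^{\delta-1/4}u\|_{L^4}\le C\|u\|_1,\qquad \|r^\epsilon\xi\|_{L^\infty}\le C\|\xi\|_2 .$$
Since $\delta>\frac12$, multiplication is bounded $W^1\times W^1\to W^0$ and $W^2\times W^p\to W^p$.

Multiplication by a fixed element of $W^1$ is compact $W^{p+1}\to W^p$ for $p=0,1$, by approximation and Rellich's theorem. The same holds for $\operatorname{ad}(\chi\omega)$ with $\omega\in H$, because regularity of $\mu$ gives $|[\nabla^j\omega,u]|\le Cr^{-1-j}|[\Phi_0,u]|$ for large $r$.

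The map $\mathcal F(g,c)=F_A-*_gd_A\Phi$ satisfies $\mathcal F(g,c_0+\chi\omega)=O(r^{-2-\nu})$. It is therefore a smooth map $\mathcal C_H\to W^0$, and it is affine in $*_g$.

**Lemma 1.** At every $c\in\mathcal C_H$, the operator $\Delta_c=D_1^*D_1:W^2\to W^0$ is an isomorphism.

*Proof.* If $\Delta_c\xi=0$, then $|\xi|^2$ is subharmonic and tends to zero, so $\xi=0$. Since $\Delta_c-\Delta_{c_0}$ is compact, it remains to show that $\Delta_{c_0}=\mathbb D^*\mathbb D$ is onto.

The commutators of the components of $\mathbb D$ are $O(r^{-2})$. Integration by parts with cutoffs therefore gives
$$\|\xi\|_2\le C\big(\|\Delta_{c_0}\xi\|_0+\|r^{\delta-2}\xi\|_{L^2}\big).$$
For $\eta\in C_c^\infty$, solve $\Delta_{c_0}\xi=\eta$ with Dirichlet conditions on an exhaustion of $X$ and pass to the limit. Kato's inequality and the maximum principle give $|\xi|\le\mathsf G|\eta|$. By (LM1), $\|\xi\|_2\le C\|\eta\|_0$, and surjectivity follows by density. ∎

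The Hilbert Lie group $\mathcal G$ acts smoothly and freely on $\mathcal C_H$, preserving the $H$-component. The action is also proper. Indeed, suppose $s_n$ takes $c_0+\chi\omega_n+u_n$ to $c_0+\chi\omega_n+u_n'$, and both sequences converge. Then
$$\mathbb Ds_n+[\chi\omega_n,s_n]=s_nu_n-u_n's_n .$$
The weighted Hardy inequality gives $\|\xi\|_2\le C\|\mathbb D\xi+[\chi\omega_n,\xi]\|_1$. As $|s_n|$ is bounded, the equation and its first derivative bound $s_n-1$ in $W^2$. Compactness of multiplication then gives a convergent subsequence.

Lemma 1 and the implicit function theorem now give the usual slice theorem [DK, §4.2]. The quotient $\mathcal C_H/\mathcal G$ is a second countable Hausdorff Hilbert manifold, with slices $c+(\chi H\oplus\ker D_1^*)$. Every monopole becomes smooth in Coulomb gauge relative to a nearby smooth pair. We always use smooth representatives.

## 3. Proof of Theorem A

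By Lemma 1, $W^1=\operatorname{im}D_1\oplus\ker D_1^*$. It therefore suffices to show that
$$D=D_2\oplus D_1^*,\qquad D(a,\phi)=(*d_Aa-d_A\phi,\,-d_A^*a)+[\Phi,(a,\phi)],$$
is Fredholm $W^1\to W^0$ of index $d$. We prove this at every $c\in\mathcal C_H$. Modulo compact operators we may take $c=c_0$. We complexify, and first assume that $g$ is exactly conic near infinity.

**The operator on the ends.** Put $t=\log r$ and write $a=r^{-1}f_1\,dr+\theta$ and $\phi=r^{-1}f_2$, with $\theta$ a 1-form along $\Sigma$. Let $\star$ and $d$ denote the Hodge star and the covariant differential on $\Sigma$. Direct calculation gives
$$rD=\gamma(\partial_t+M)+r\operatorname{ad}\Phi_0,$$
where
$$\gamma(f_1,\theta,f_2)=(-f_2,\star\theta,f_1),\qquad M(f_1,\theta,f_2)=(f_1-d^*\theta,\ -df_1+\star df_2,\ -f_2-\star d\theta).$$
The operator $M$ is elliptic and self-adjoint. It anticommutes with the self-adjoint involution $\Gamma=i\gamma$.

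Over each $\Sigma_j$, split the adjoint bundle into the joint eigenbundles $E$ on which $\operatorname{ad}\mu=i\mu_E$ and $\operatorname{ad}\kappa=i\kappa_E$. On $E$ we have $r\operatorname{ad}\Phi_0=iw$, with $w=\mu_Ee^t-\kappa_E$. Choose $\epsilon_0\le\min(1,\nu)$ smaller than every nonzero $|\kappa_E|$ and than the modulus of every nonzero eigenvalue of $M$.

Cutting off the potential is a compact perturbation. So we may assume that it vanishes outside $\{t\ge t_0\}$, with $t_0$ large, and that $w$ does not change sign on any $E$. Call the resulting operator $D_w$.

After conjugation by $e^{\epsilon t}$ and removal of the factor $\gamma$, the operator on the ends is
$$S_w=\partial_t+Q,\qquad Q=M-w\Gamma-\epsilon,$$
acting from $\{v\in H^1:wv\in L^2\}$ to $L^2$ on the cylinder. We also regard $S_w$ as an operator on all of $\mathbb R\times\Sigma$.

**The Fredholm property.** We have $(M-w\Gamma)^2=M^2+w^2$ and $w'=o(1+w^2)$. Hence, for $v$ supported where $|t|$ is large,
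$$\|(\pm\partial_t+Q)v\|^2=\|\partial_tv\|^2+\|Qv\|^2\pm\langle w'\Gamma v,v\rangle\ge C^{-1}\big(\|v\|_{H^1}^2+\|wv\|^2\big).\tag{1}$$
Together with interior estimates, this shows that $D_w$ and $S_w$ are Fredholm.

We now use excision. Interchange the ends $t\ge t_0$ of $X$ and of $\mathbb R\times\Sigma$, by rotating the two summands into each other over $[t_0-1,t_0]$. This identifies $D_w\oplus S_0$ with $D_0\oplus S_w$ modulo compact operators. Since $S_0$ is invertible, (LM2) gives
$$\operatorname{ind}D_w=-\tfrac12\dim\ker M+\operatorname{ind}S_w.$$

**The index of $S_w$.** The bundle $E_0$ contributes nothing, since $w=0$ there. On any other $E$, decompose into eigenspaces $M^2=\lambda^2$.

Suppose $\lambda>0$. Let $v\in L^2$ be killed by $S_w$ (upper signs below) or by its adjoint (lower signs). Then $y=e^{\mp\epsilon t}v$ solves $y'=\mp(M-w\Gamma)y$, and $y\to0$ at $-\infty$ because $\lambda>\epsilon$. Since $\Gamma M$ is skew-adjoint, the function $q=\pm\operatorname{sgn}(w)\langle\Gamma y,y\rangle$ satisfies
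$$q'=2|w||y|^2\ge2|w|q .$$
Here $\operatorname{sgn}(w)$ is the sign for large $t$. If $y\ne0$, then $|y|^2\ge q\ge C^{-1}e^{2\epsilon_0t}$ for large $t$, contradicting $v\in L^2$. So these eigenspaces contribute nothing.

On $\ker M$, the equation $v'=(\epsilon+w\Gamma)v$ has $L^2$ solutions exactly in the eigenspace $\Gamma=-\operatorname{sgn}(w)$. The adjoint equation has none. Thus
$$\operatorname{ind}D_w=-\tfrac12\dim\ker M_{E_0}-\tfrac12\sum_{E\ne E_0}\operatorname{sgn}(w)\operatorname{tr}\big(\Gamma|_{\ker M_E}\big).\tag{2}$$

The trace in (2) is the index of $M_E$ from $\{\Gamma=1\}$ to $\{\Gamma=-1\}$. The former space consists of the triples $(f,\theta,if)$ with $\theta$ of type $(1,0)$. Up to constants and zeroth order terms, $M_E$ acts on it as $\bar\partial_E\oplus\bar\partial_{E\otimes K_\Sigma}$. By Riemann–Roch the trace is
$$2\deg E=-2\sum\alpha(k_j),$$
summed over the roots occurring in $E$. The second term of (2) is therefore $n(\mu,k)$.

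On the flat bundle $E_0$, the forms $df_1$ and $\star df_2$ are orthogonal. So for an element of $\ker M$, both $f_1$ and $f_2$ are parallel. The equations $f_1=d^*\theta$ and $f_2=-\star d\theta$ then force $f_1=f_2=0$ and $\theta$ harmonic. Hence $\dim\ker M_{E_0}=\dim H^1(\Sigma;E_0)$, and the index is $d$.

**General metrics.** Join $g$ linearly to a metric that is exactly conic near infinity. This gives a norm-continuous path of operators. On $\{r>R\}$ each differs from the conic operator by $O(R^{-\nu})$ in norm. By (1), each is semi-Fredholm, so the index is constant along the path. ∎

## 4. A local transversality theorem

The equation $D_2^*\psi=0$, for $\psi\in\Omega^1(\operatorname{ad}P)$, reads
$$d_A\psi=[\Phi,*\psi],\qquad d_A{*\psi}=0.\tag{3}$$
The next theorem uses no asymptotic conditions.

**Theorem D.** There is a residual set $\mathcal P_1\subset\mathcal P$ with the following property. Let $g\in\mathcal P_1$, let $(A,\Phi)$ be a smooth full monopole on $X$, and let $\psi$ solve (3). If
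$$\langle\psi(v),\nabla_v\Phi\rangle=0\quad\text{for all }v\in TU,\tag{4}$$
then $\psi=0$.

### 4.1 Reductions extend

We adapt the Agmon–Nirenberg argument used in [DK, §4.3].

**Lemma 2.** A full monopole has no proper reduction over any nonempty open set.

*Proof.* We first show that a reduction defined near $p$ extends over any geodesic ball about $p$ of radius less than the injectivity radius.

In radial gauge, the reduction is a constant subalgebra $\mathfrak k$ near $p$. There $\Phi$ and $F_A=*d_A\Phi$ take values in $\mathfrak k$, and hence so does $A$. Let $\zeta(t)=(a,\phi)$ be the $\mathfrak k^\perp$-component of $(A,\Phi)$ on the sphere of radius $t$. Since $\mathfrak k$ is a subalgebra, the Bogomolny equation gives
$$\zeta'=L_t\zeta+e,\qquad L_t(a,\phi)=(-\star_td\phi,\star_tda),\qquad\|e\|\le C\|\zeta\|,$$
in the $L^2$ norm of that sphere. The bilinear form
$$\langle L_t\zeta_1,\zeta_2\rangle=\int\langle\phi_1,da_2\rangle+\langle\phi_2,da_1\rangle$$
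is symmetric and independent of $t$.

Suppose $\zeta(t_1)\ne0$, and let $t_0>0$ be the last zero of $\zeta$ before $t_1$. On $(t_0,t_1]$, the quotient $\Lambda=\langle L_t\zeta,\zeta\rangle/\|\zeta\|^2$ satisfies
$$\Lambda'\ge\frac{2\|L_t\zeta-\Lambda\zeta\|^2+2\langle L_t\zeta-\Lambda\zeta,e\rangle}{\|\zeta\|^2}-C|\Lambda|\ge-C'(1+|\Lambda|).$$
So $\Lambda$ is bounded above on this interval. Then so is $(\log\|\zeta\|^2)'\le2\Lambda+C$, which contradicts $\zeta(t_0)=0$. Thus $\zeta=0$, and the reduction extends.

Now consider local reductions of the least possible rank. Any two agree on their overlap, because their intersection is a reduction on each component of it. So they patch together over an open set. By the extension property this set is closed, hence equal to $X$. Fullness forces the least rank to be $\dim\mathfrak g$. ∎

### 4.2 The evolution equations

Use oriented coordinates $(x,y,t)$ on $U$ and a gauge with $A_t=0$. Indices $i,j$ run over $x,y$. For a 1-form $b$, write
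$$*b=q^x\,dy\wedge dt+q^y\,dt\wedge dx+q^t\,dx\wedge dy.$$
Then $q=\sigma b$, where $\sigma=\sqrt{\det g}\,g^{-1}$. The map $g\mapsto\sigma$ is a diffeomorphism of the space of positive definite $3\times3$ matrices.

The relation $q=\sigma b$ is equivalent to
$$b_t=fq^t+\beta^ib_i,\qquad q^i=\tau^{ij}b_j-\beta^iq^t,$$
where $f=1/\sigma^{tt}$, $\beta^i=-f\sigma^{ti}$ and $\tau^{ij}=\sigma^{ij}-f\sigma^{it}\sigma^{jt}$. We use the six functions $h=(h_a)=(f,\beta,\tau)$ as coordinates for the metric.

Put $B_i=\nabla_i\Phi$, $F=F_{xy}$ and $\rho=(*\psi)_{xy}$. The Bogomolny equation and (3) imply that $z=(A_x,A_y,\Phi,\psi_x,\psi_y,\rho)$ satisfies
$$\begin{aligned}
\partial_tA_x&=\tau^{yj}B_j-\beta^yF,&\qquad\partial_t\psi_x&=\nabla_x\psi_t+[\Phi,q^y],\\
\partial_tA_y&=-\tau^{xj}B_j+\beta^xF,&\partial_t\psi_y&=\nabla_y\psi_t-[\Phi,q^x],\\
\partial_t\Phi&=fF+\beta^iB_i,&\partial_t\rho&=-\nabla_iq^i,
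\end{aligned}\tag{5}$$
where $\psi_t=f\rho+\beta^i\psi_i$ and $q^i=\tau^{ij}\psi_j-\beta^i\rho$. The right sides are polynomial in $z$ and linear in $h$. They involve at most one derivative, always in $x$ or $y$.

For $o\in U$, let $\mathfrak h_o\subset\mathfrak g$ be the span of the values at $o$ of all expressions built from $\Phi$ and $F$ using brackets, $\nabla_x$ and $\nabla_y$.

**Lemma 3.** The monopole is full if and only if $\mathfrak h_o=\mathfrak g$ for some $o\in U$.

*Proof.* Any reduction contains all these expressions, which gives one direction. Conversely, the $C^\infty(U)$-module they span contains $\partial_tA_i$ and $\partial_t\Phi$, by (5). By induction it is preserved by $\partial_t$. On the open set where $\dim\mathfrak h_o$ is maximal, the spaces $\mathfrak h_o$ therefore form a reduction. Apply Lemma 2. ∎

### 4.3 Identities for a generic metric

Multi-indices $I,J$ refer only to $x$ and $y$. Let $\mathcal R$ be the ring of real polynomials in the components of the $\partial^Iz$. For $p\in\mathcal R$, the chain rule and (5) define $p_{a,I}\in\mathcal R$ by
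$$\partial_t\,p(z)=\sum_{a,I}p_{a,I}(z)\,\partial^Ih_a .$$

**Proposition 4.** There is a residual set $\mathcal P_1\subset\mathcal P$ with the following property. If $g\in\mathcal P_1$, $z$ is a smooth solution of (5) on $U$, and $p\in\mathcal R$ satisfies $p(z)\equiv0$, then $p_{a,I}(z)\equiv0$ for all $a,I$.

*Proof.* Fix a rational point $o\in U$ and an integer $m$. Let $\mathcal R_m$ be the finite-dimensional space of polynomials of degree and differential order at most $m$. For large $n$, put $N=m+2n+1$ and consider the quantities
$$\Theta_{l,J}=\partial_t^{l+1}\partial^J\big(p(z)\big)(o),\qquad 0\le l\le n,\quad|J|\le n.$$
Use (5) to eliminate all $t$-derivatives of $z$. Then $\Theta$ becomes a polynomial map of three variables:

* $p\in\mathcal R_m$;
* the $N$-jet of $z$ at $o$ in the variables $x,y$ only;
* the full $N$-jet of $h$ at $o$.

The first two have total dimension $O(n^2)$, whereas $\Theta$ has $(n+1)\binom{n+2}2$ components. Fix $n$ so large that the latter number is the greater.

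The zeros of $\Theta$ at which $d\Theta$ is onto then form a manifold of dimension less than that of the space of jets of $h$. Its projection to that space is a countable union of compact null sets. The jet map on $\mathcal P$ is continuous and open, so the metrics whose jet lies in this projection form a meagre set. Let $\mathcal P_1$ be the complement of the union of these sets over all $o$ and $m$.

Suppose $p\in\mathcal R_m$ and $p(z)\equiv0$, but some $p_{a,I}(z)\not\equiv0$. Choose such a pair $(a,I)$ with $s=|I|$ maximal, and a rational point $o$ with $p_{a,I}(z)(o)\ne0$. For this $a$, the operator
$$\Lambda=\sum_{I'}p_{a,I'}(z)\,\partial^{I'}$$
has order $s\le m+1$ and nonzero principal symbol at $o$.

A nonzero homogeneous constant coefficient operator of order $s$ maps the homogeneous polynomials of degree $s+i$ onto those of degree $i$, because its transpose is multiplication by a nonzero polynomial. Solving degree by degree, we see that $\Lambda$ maps $(n+s)$-jets in $x,y$ at $o$ onto $n$-jets.

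By (5), $\partial_t^lz$ involves only $t$-derivatives of $h$ of order less than $l$. Hence $\Theta_{l,J}$ involves no $t$-derivative of $h$ of order greater than $l$. It depends on $\partial_t^lh_a$ only through the term $\partial^J(\Lambda\partial_t^lh_a)(o)$.

The derivative of $\Theta$ with respect to the jet of $h_a$ is thus block triangular, with surjective diagonal blocks. So our data give a zero of $\Theta$ at which $d\Theta$ is onto, and $g\notin\mathcal P_1$. ∎

### 4.4 Proof of Theorem D

Let $\mathcal I\subset\mathcal R$ be the ideal of polynomials that vanish identically on the given solution. Fix $o\in U$ with $\mathfrak h_o=\mathfrak g$, and take it as the origin. We will show that $\psi(o)=0$.

This suffices. Such points form a nonempty open set by Lemma 3, and $(\psi,0)$ solves the Dirac-type equation $D^*(\psi,0)=0$, to which unique continuation applies.

**Step 1: moves.** Regard $\mathcal R$ as the ring of polynomials in the Taylor coefficients of a formal series $z\in\mathfrak g[[x,y]]^6$. Polynomial vector fields on this space are derivations of $\mathcal R$.

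Let $\eta\in\mathbb R[x,y]$. In (5), take in turn $\tau^{yy}=\eta$, $\tau^{xx}=-\eta$ and $f=\eta$, with the other five coefficients zero. This gives three vector fields, whose unlisted components vanish:
$$\begin{array}{llll}
\mathsf X_\eta:&\dot A_x=\eta B_y,&\dot\psi_x=\eta[\Phi,\psi_y],&\dot\rho=-\nabla_y(\eta\psi_y);\\
\mathsf Y_\eta:&\dot A_y=\eta B_x,&\dot\psi_y=\eta[\Phi,\psi_x],&\dot\rho=\nabla_x(\eta\psi_x);\\
\mathsf Z_\eta:&\dot\Phi=\eta F,&\dot\psi_x=\nabla_x(\eta\rho),&\dot\psi_y=\nabla_y(\eta\rho).
\end{array}$$
Each sends $p$ to $\pm\sum_Ip_{a,I}\,\partial^I\eta(0)$ for the relevant $a$. By Proposition 4, these fields and their Lie brackets preserve $\mathcal I$.

By (4), $\mathcal I$ contains $\langle\psi_x,B_x\rangle$ and $\langle\psi_x,B_y\rangle+\langle\psi_y,B_x\rangle$. Applying $\mathsf Y_1$ to the latter gives
$$\langle\psi_x,[B_x,\Phi]\rangle+\langle[\Phi,\psi_x],B_x\rangle=2\langle\Phi,[\psi_x,B_x]\rangle.$$
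Hence
$$\langle\psi_x,B_x\rangle\in\mathcal I,\qquad\langle\Phi,[\psi_x,B_x]\rangle\in\mathcal I.\tag{6}$$

Give $\Phi,\psi_x,\psi_y$ weight one and $A_x,A_y,\rho$ weight zero. Then $\mathsf Y_\eta$ raises weight by one and $\mathsf Z_\eta$ lowers it by one. Any field that lowers weight by one fixes $A$ and $\rho$, and its components depend only on $A$ and $\rho$.

Consider differential operators $L$ in $\nabla_x$ with coefficients in $\mathbb R[x]$. Call $L$ *admissible* if some field $\mathsf Z_L$ preserves $\mathcal I$, lowers weight by one, and has
$$\dot\Phi=LF,\qquad\dot\psi_x=\nabla_xL\rho .$$
Admissible operators form a vector space containing $\mathbb R[x]$.

The field $\mathsf Y_1$ fixes $A_x,\Phi,\psi_x$ and has $\dot F=\nabla_x^2\Phi$ and $\dot\rho=\nabla_x\psi_x$. The bracket $[\mathsf Z_L,[\mathsf Y_1,\mathsf Z_{L'}]]$ therefore shows that $L\nabla_x^2L'+L'\nabla_x^2L$ is admissible whenever $L$ and $L'$ are. By induction $\nabla_x^{2n}$ is admissible, and hence so is
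$$\eta\nabla_x^{2n}+\nabla_x^{2n}\circ\eta\qquad(\eta\in\mathbb R[x]).\tag{7}$$

Each field $V$ among $\mathsf X_\eta,\mathsf Y_\eta,\mathsf Z_L$ depends only on variables that it fixes. Thus
$$p(z+V(z))=\sum_n\frac{(V^np)(z)}{n!},$$
a finite sum. Call $z\mapsto z+V(z)$ a *move*. Moves preserve the zero set of $\mathcal I$, and the inverse of a move is a move.

Start from the Taylor series in $x,y$ of our solution at $o$, and let $\mathcal O$ be its orbit under all moves. The polynomials (6) vanish on $\mathcal O$.

Let $\mathcal H(z)$ be the smallest $\mathbb R[[x,y]]$-submodule of $\mathfrak g[[x,y]]$ that contains $\Phi$ and $F$ and is closed under brackets, $\nabla_x$ and $\nabla_y$. A move changes $A$ and $\Phi$ by elements of $\mathcal H(z)$, so the new module is contained in the old one. By invertibility they are equal. Therefore
$$\{Q(0):Q\in\mathcal H(z)\}=\mathfrak g\qquad\text{for all }z\in\mathcal O.\tag{8}$$

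**Step 2: the effect of the $\mathsf Z$-moves.** For $z\in\mathcal O$, put $F_m=\nabla_x^mF(0)$ and $\rho_m=\nabla_x^m\rho(0)$. Define
$$\mathfrak w(z)=\operatorname{span}\{F_m\}\subset\mathfrak g,\qquad\widetilde{\mathfrak w}(z)=\operatorname{span}\{(F_m,\rho_m)\}\subset\mathfrak g\oplus\mathfrak g.$$

*Claim.* The $\mathsf Z$-moves can add any element of $\mathfrak w\oplus\widetilde{\mathfrak w}$ to $(\Phi,B_x,\psi_x)(0)$, while fixing $A$ and $\rho$.

Indeed, take $\eta=x^j/j!$ in (7), with $j=2n+1-m\ge2$. The move adds
$$\binom{2n+1}{j}\Big(\frac m{2n+1}F_{m-1},\ F_m,\ \rho_m\Big),$$
where the first entry is zero if $m=0$. Combining two large values of $n$ yields $(mF_{m-1},0,0)$ and $(0,F_m,\rho_m)$ separately. This proves the claim.

**Step 3: $\mathfrak w=\mathfrak g$ somewhere on $\mathcal O$.** Let $\mathcal O^*\subset\mathcal O$ be the subset where $\dim\mathfrak w$ is maximal. It is preserved by $\mathsf Z$-moves.

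Let $z\in\mathcal O^*$. Finitely many $F_m$ span $\mathfrak w(z)$. They are unchanged by $\mathsf X_\eta$ or $\mathsf Y_\eta$ if $x^N$ divides $\eta$ and $N$ is large. By maximality, such a move keeps $z$ in $\mathcal O^*$ and does not change $\mathfrak w$. Below, $N$ is always this large.

Define
$$\widehat{\mathfrak w}(z)=\{Q\in\mathfrak g[[x,y]]:\nabla_x^mQ(0)\in\mathfrak w(z)\text{ for all }m\}.$$
In a formal gauge with $A_x|_{y=0}=0$, the condition says that $Q|_{y=0}\in\mathfrak w[[x]]$. So $Q\in\widehat{\mathfrak w}$ whenever $x^NQ$ or $\nabla_x(x^NQ)$ lies in $\widehat{\mathfrak w}$. The space $\widehat{\mathfrak w}$ depends only on $\mathfrak w$ and $A_x|_{y=0}$.

Call an expression $Q$ *good* if $Q(z)\in\widehat{\mathfrak w}(z)$ for every $z\in\mathcal O^*$. By definition $F$ is good. Comparing a good expression before and after a move gives further good expressions:

* $\mathsf Y_{x^N}$ fixes $A_x$ and changes $F$ by $\nabla_x(x^NB_x)$. So $B_x$ is good.
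* $\mathsf X_{x^Ny}$ fixes $A_x|_{y=0}$ and changes $F|_{y=0}$ by $-x^NB_y$. So $B_y$ is good.
* $\mathsf Y_{x^N}$ changes $B_y$ by $x^N[B_x,\Phi]$. So $[B_x,\Phi]$ is good.

The last statement and Step 2 give $[B_x(0)+u,\Phi(0)+v]\in\mathfrak w$ for all $u,v\in\mathfrak w$. Hence, at every point of $\mathcal O^*$, the space $\mathfrak w$ is a subalgebra normalized by $\Phi(0)$.

It follows that $\mathsf X_{x^N}$ also preserves $\widehat{\mathfrak w}$. Indeed, in the gauge above it changes $A_x|_{y=0}$ by an element of $\mathfrak w[[x]]$, so parallel transport along $y=0$ still preserves $\mathfrak w$. We obtain two more rules:

* $\mathsf X_{x^N}$ changes $\nabla_y^nF$ by $-x^N\nabla_y^{n+2}\Phi$. So if $\nabla_y^nF$ is good, then $\nabla_y^{n+2}\Phi$ is good.
* $\mathsf Z_1$ changes $\nabla_y^n\Phi$ by $\nabla_y^nF$. So if $\nabla_y^n\Phi$ is good, then $\nabla_y^nF$ is good.

Starting from $F$ and $\nabla_y\Phi$, we find that $\nabla_y^nF$ and $\nabla_y^{n+1}\Phi$ are good for all $n\ge0$.

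Take $z\in\mathcal O^*$ and a formal gauge with $A_y=0$ and $A_x|_{y=0}=0$. Then $F=-\partial_yA_x$ and $\Phi-\Phi(0)$ have all their Taylor coefficients in $\mathfrak w$, and hence so does $A_x$. Thus $\mathcal H(z)$ takes values in the subalgebra $\mathfrak w+\mathbb R\Phi(0)$, which equals $\mathfrak g$ by (8). Since $\mathfrak g$ is semisimple,
$$\mathfrak g=[\mathfrak g,\mathfrak g]\subset\mathfrak w.$$

**Step 4: $\rho(0)=0$ on $\mathcal O^*$.** Let $z\in\mathcal O^*$. Substitute the shifts of Step 2 into (6) and take the terms of top degree in the shift. Since $\mathfrak w=\mathfrak g$, this gives
$$\langle u,v\rangle=0,\qquad[u,v]=0\qquad\text{for all }(u,v)\in\widetilde{\mathfrak w}.$$
By the first identity, $\widetilde{\mathfrak w}$ is isotropic for a nondegenerate form on $\mathfrak g\oplus\mathfrak g$, so $\dim\widetilde{\mathfrak w}\le\dim\mathfrak g$. It projects onto the first factor. Hence it is the graph of a skew-adjoint map $K:\mathfrak g\to\mathfrak g$.

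By the second identity, $\langle[Ku,v],w\rangle$ is alternating in $u,v,w$. Therefore
$$\langle[Ku,v],w\rangle=\langle[Kw,u],v\rangle=\langle Kw,[u,v]\rangle=-\langle K[u,v],w\rangle.$$
So $K$ anticommutes with every $\operatorname{ad}v$. It then both commutes and anticommutes with every $\operatorname{ad}[v,v']$. Semisimplicity gives $K=0$. In particular $\rho(0)=0$.

**Step 5: conclusion.** Any $z\in\mathcal O$ is carried into $\mathcal O^*$ by finitely many moves. Multiply their vector fields by a parameter $s$. This gives a curve $z(s)$ in $\mathcal O$ with $z(0)=z$ and $z(1)\in\mathcal O^*$, whose Taylor coefficients are polynomials in $s$.

Some determinant of the $F_m$ is nonzero at $s=1$, hence for all but finitely many $s$. By Step 4, the polynomial $\rho(0)$ vanishes for those $s$, and so it vanishes at $s=0$. Thus $\rho(0)=0$ on all of $\mathcal O$.

The moves $\mathsf Y_x$ and $\mathsf X_y$ change $\rho(0)$ by $\psi_x(0)$ and $-\psi_y(0)$ respectively, so these vanish too. Hence $\psi(o)=0$. ∎

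## 5. Proof of Theorem B

Parametrize $\mathcal P$ by $\sigma$, making it an open subset of a separable affine Fréchet space. Call a zero $(g,c)$ of $\mathcal F$ *transverse* if the derivative of $\mathcal F$ in $(\sigma,c)$ is onto $W^0$.

**Full monopoles are transverse when $g\in\mathcal P_1$.** By §3, the image of the derivative is closed and has finite codimension. Let $\psi$ annihilate it. Then $\psi$ solves (3), so it is smooth. Varying the metric gives
$$\int_U\sum_{a,b}\dot\sigma^{ab}\langle\psi_a,\nabla_b\Phi\rangle\,dx\,dy\,dt=0$$
for every symmetric matrix function $\dot\sigma$ supported in $U$. This is (4), so $\psi=0$ by Theorem D.

**Transverse zeros are generically regular.** Let $(g,c)$ be transverse. On the slice through $c$, the map $\mathcal F(g,\cdot)$ is Fredholm near $c$, of index $d+\dim H$. Choose a finite-dimensional space $V$ of variations $\dot\sigma$ that maps onto the cokernel.

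Surjectivity is an open condition, and Fredholm maps are locally proper, also in families. So there are an open neighbourhood $N_1$ of $g$ and a closed ball $N_2$ about $c$ in the slice such that:

* the derivative along $V$ and the slice is onto throughout $N_1\times N_2$;
* the zero set in $N_1\times N_2$ projects properly to $N_1$.

Consider the metrics $g'\in N_1$ for which $\mathcal F(g',\cdot)$ has a non-regular zero in $N_2$. They form a closed subset of $N_1$, by properness. This subset has empty interior, by Sard's theorem applied to the finite-dimensional zero set over each translate of $V$.

Countably many such neighbourhoods cover the transverse zeros modulo gauge. Removing the corresponding nowhere dense sets from $\mathcal P_1$ leaves a residual set of metrics for which every full monopole is a regular zero.

Fullness is an open condition, by Lemma 3 and elliptic regularity in the slice. So the full monopoles in $\mathcal C_H/\mathcal G$ form a manifold $\mathcal N$ of dimension $d+\dim H$. With $H=0$, this proves part 1.

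**The unframed space.** Here $\dim H=\ell b^1$, so $\dim\mathcal N=n(\mu,k)+\frac12\ell b^1$. Taking boundary values identifies $\mathcal K=\widehat{\mathcal G}/\mathcal G$ with an open subgroup of the group of harmonic maps $\Sigma\to T$. Its identity component is $T^{b^0}$.

The group $\mathcal K$ acts smoothly on $\mathcal N$. An element $s$ translates the $H$-component by $-ds\,s^{-1}$. This homomorphism $\mathcal K\to H$ has compact kernel and discrete image, so the action is proper.

If a gauge transformation $s$ fixes a full monopole, the fixed subalgebras of $\operatorname{Ad}s$ form a reduction. So $s$ lies in the finite centre $Z(G)$. Thus $\mathcal K/Z(G)$ acts freely and properly, and $\mathcal M^*(g)$ is a manifold of dimension $\dim\mathcal N-\ell b^0$. ∎

## 6. Proof of Theorem C

It remains to exclude monopoles that are not full. On $\mathcal C_H$ we have
$$\int_X\langle d_A\Phi\wedge F_A\rangle=\mathcal E:=\int_\Sigma\langle\mu,\kappa\rangle\,\mathrm{vol}_\Sigma.$$
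This follows from Stokes' theorem for compactly supported perturbations of $c_0+\chi\omega$, and in general by continuity. So every monopole has $\|d_A\Phi\|_{L^2}^2=\mathcal E$, a number independent of $g$.

No connection in $\mathcal C_H$ is flat, because $F_A-F_{A_0}\in W^0$, while $F_{A_0}\notin W^0$ when some $k_j\neq0$. Hence there are no monopoles unless $\mathcal E>0$, which we now assume.

Proper subalgebras of $\mathfrak{su}(2)$ have dimension at most one. So if a monopole is not full, $\Phi$ is a section of a flat Euclidean line bundle $\Lambda\subset\operatorname{ad}P$. It is harmonic by the Bianchi identity.

Interior estimates and finite energy give $|\nabla\Phi|=O(r^{-3/2})$. Also $(|\Phi|-|\mu|)/r\in L^2$ on the ends. Hence $|\Phi|\to|\mu|$ uniformly, and $s_\infty=|\mu|\Phi/|\Phi|$ is a parallel section of $\Lambda$ near infinity. Up to isomorphism there are only finitely many pairs $(\Lambda,s_\infty)$ with $|s_\infty|=|\mu|$, since $H^1(X;\mathbb Z/2)$ is finite.

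For each such pair, define
$$\operatorname{cap}(g)=\inf\Big\{\int_X|\nabla s|_g^2\,\mathrm{vol}_g:\ s\in\Gamma(\Lambda),\ s=s_\infty\text{ near infinity}\Big\}.$$
By Hardy's inequality, this is the energy of the unique harmonic section $s$ for which $\nabla s$ and $(s-s_\infty)/r$ are square integrable near infinity. A non-full monopole therefore forces $\operatorname{cap}(g)=\mathcal E$ for one of the finitely many pairs.

The function $\operatorname{cap}$ is continuous on $\mathcal P$, and the energy is linear in $\sigma$. Suppose $\operatorname{cap}(g)=\mathcal E$. Replace $\sigma$ by $(1+\eta)\sigma$, where $\eta\ge0$ is small, nonzero and supported in $U$. The new minimizer $s'$ has positive energy, so by unique continuation it is not parallel on any open set. The new capacity is then
$$\int_X(1+\eta)|\nabla s'|_g^2\,\mathrm{vol}_g>\int_X|\nabla s'|_g^2\,\mathrm{vol}_g\ge\mathcal E.$$
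So each set $\{\operatorname{cap}=\mathcal E\}$ is closed and nowhere dense. Outside their finite union every monopole is full, and Theorem C follows from Theorem B. ∎
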